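\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\tba}{\tilde{\mathbf{a}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cEAF}{\mathcal{E}^{\mathrm{af}}}
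\newcommand{\EAF}{E^{\mathrm{af}}}
\newcommand{\cETF}{\mathcal{E}^{\mathrm{TF}}}
\newcommand{\ETF}{E^{\mathrm{TF}}}
\newcommand{\rhoTF}{\varrho^{\mathrm{TF}}}
\newcommand{\EN}{E_{\mathrm{N}}}
\newcommand{\ED}{E_{\mathrm{D}}}

\title[Local density approximation for anyons: a short proof]
{A short proof of the local density approximation for almost-bosonic anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of two theorems of Correggi, Lundholm and
Rougerie on the average-field functional for almost-bosonic anyons. The first says
that the homogeneous gas has a thermodynamic limit, which depends neither on the
container nor on the boundary condition. The second says that the trapped gas is
described at large flux by a Thomas--Fermi functional. The main step of the original
argument, a comparison of Neumann and Dirichlet energies by repeated localization, is
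replaced by one explicit change of variables. It makes a wave function on a square
vanish at the boundary, while preserving exactly both the mass and the relation
between density and magnetic field.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Anyons in the plane can be viewed as bosons that each carry a magnetic flux. When the
particles are many and the individual fluxes weak, the gas is modeled by a single wave
function $u\in H^1(\R^2)$ with $\int |u|^2=1$, moving in the field created by its own
density. Its energy in a trap $V\geq 0$ is the \emph{average-field functional}
\begin{equation}\label{eq:af}
  \cEAF_\beta[u] := \int_{\R^2}
  \Big( \big|\big(-i\nabla+\beta\bA[|u|^2]\big)u\big|^2 + V|u|^2 \Big),
\end{equation}
where $\beta\geq0$ is the total number of flux units and, with
$\nabla^\perp=(-\partial_y,\partial_x)$,
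\begin{equation}\label{eq:A}
  \bA[\varrho] := \big(\nabla^\perp\log|\cdot|\big)*\varrho,
  \qquad\text{so that}\qquad \curl\bA[\varrho]=2\pi\varrho .
\end{equation}
This model was derived from the many-body problem for extended anyons by Lundholm and
Rougerie~\cite{LR}; see~\cite{Gir,Vis} for extensions.

The regime $\beta\to\infty$ was analyzed by Correggi, Lundholm and Rougerie~\cite{CLR}.
They showed that a homogeneous gas of density $\rho$ has energy $e(1,1)\beta\rho^2$ per
unit area, for a universal constant $e(1,1)\geq2\pi$, and that applying this formula
locally gives the energy and density of the trapped gas to leading order. Numerical
work~\cite{CDLR,AEG,Le} shows that on short length scales low-energy states contain
arrays of vortices.

To our knowledge the only available proof of these results is that of~\cite{CLR},
which is reviewed in~\cite{CLR2}. Its hardest step is to show that the Neumann and
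Dirichlet energies agree to leading order~\cite[Lemma~3.8]{CLR}. The difficulty is
that cutting off a wave function near the boundary removes mass, and so changes the
vector potential everywhere. In~\cite{CLR} this is handled by an IMS formula adapted to
the self-generated field. A first localization gives a priori bounds, a pigeonhole
argument selects a thin shell, and a second localization is made in that shell. The
field of the discarded mass is then estimated by the weak Young inequality, and the
loss of mass is compensated by scaling.

\medskip

In this note we move the mass instead of discarding it. On a square, up to a gauge
transformation, the only constraint on the vector potential $\ba$ is
$\curl\ba=2\pi\beta|u|^2$. This is an identity between $2$-forms. Hence, if $\Phi$ is a
diffeomorphism of the open square with Jacobian $J>0$, the pair
\begin{equation}\label{eq:idea}
  v=\sqrt{J}\;u\circ\Phi, \qquad \tba=(D\Phi)^{T}\,\ba\circ\Phi
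\end{equation}
satisfies the same constraint, and $v$ has the same mass as $u$. If $J$ vanishes on the
boundary, then so does $v$. An explicit $\Phi$ that stretches lengths very little thus
turns a Neumann state into a Dirichlet state of almost no greater energy, and there is
no nonlocal error to estimate.

The resulting inequality (Lemma~\ref{lem:key}) holds with a universal constant for
every value of the mass, which shortens the rest of the argument too. It can be summed
over all cells of a grid, without separating cells of high and low density. For the
trapped gas, a single inequality then gives the energy lower bound and the convergence
of the density. No estimate on the tails of the state or on the edge of the
Thomas--Fermi profile is required.

Several ingredients come from~\cite{CLR}: the scaling law, the decoupling of cells by
gauge transformations and the resulting subadditivity, the magnetic $L^4$ bound and its
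use near the boundary, and the completion of the square in the Thomas--Fermi energy.
They are proved again below in the form we need. The map
$u\mapsto\sqrt J\,u\circ\Phi$ is classical, and is called a local-scaling
transformation in density functional theory~\cite{BG}. Using the primitive of a density
as a coordinate is familiar from~\cite{Har,Lieb}. It is also well known that the
Chern--Simons relation between flux and density involves no metric~\cite{Dun}. Our
contribution is to use these facts to change the boundary condition.

\medskip

Section~\ref{sec:results} contains the statements. The homogeneous gas is treated in
Section~\ref{sec:hom} and the trapped gas in Section~\ref{sec:trap}. Only textbook facts
about Sobolev spaces and the Laplacian are used without proof.

\section{Main results}\label{sec:results}

The two theorems below are Theorems~2.1 and~2.3 of~\cite{CLR}, under slightly weaker
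hypotheses. Throughout, $Q:=(0,1)^2$, all squares are open with sides parallel to the
axes, and a wave function is \emph{normalized} if its $L^2$ norm is $1$.

\subsection{Thermodynamic limit in a container}

For $\Omega=\R^2$ or a bounded Lipschitz domain, and $u\in H^1(\Omega)$, put
\[
  \cE_{\Omega,\beta}[u] := \int_\Omega \big|\big(-i\nabla+\beta\bA[|u|^2]\big)u\big|^2 ,
\]
where $|u|^2$ is extended by zero in~\eqref{eq:A}. The Neumann and Dirichlet energies at
mass $M\geq0$ are
\begin{align*}
  E(\Omega,\beta,M) &:= \inf\Big\{\cE_{\Omega,\beta}[u] :
     u\in H^1(\Omega),\ \int_\Omega|u|^2=M\Big\},\\
  E_0(\Omega,\beta,M) &:= \inf\Big\{\cE_{\Omega,\beta}[u] :
     u\in H^1_0(\Omega),\ \int_\Omega|u|^2=M\Big\}.
\end{align*}
Both theorems are expressed in terms of the constant
\begin{equation}\label{eq:estar}
  e_* := \inf_{b>0}\frac{E_0(Q,b,1)}{b}.
\end{equation}

\begin{theorem}[\textbf{Thermodynamic limit}]\label{thm:thermo}\mbox{}\\
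We have $2\pi\leq e_*<\infty$. For every bounded Lipschitz domain $\Omega\subset\R^2$
and all $\beta,\rho\geq0$,
\begin{equation}\label{eq:thermo}
  \lim_{L\to\infty}\frac{E(L\Omega,\beta,\rho L^2|\Omega|)}{L^2|\Omega|}
  =\lim_{L\to\infty}\frac{E_0(L\Omega,\beta,\rho L^2|\Omega|)}{L^2|\Omega|}
  = e_*\,\beta\rho^2 .
\end{equation}
\end{theorem}

The limit is denoted $e(\beta,\rho)$ in~\cite{CLR}. Thus $e_*=e(1,1)$ and
$e(\beta,\rho)=\beta\rho^2e(1,1)$.

\begin{remark}[Size of the boundary effect]\mbox{}\\
For $\Omega=Q$, Lemma~\ref{lem:key} and~\eqref{eq:scale} show that the two energies in
the numerators of~\eqref{eq:thermo} differ by $O(L^{5/3})$. The corresponding bound
in~\cite[Remark~2.2]{CLR} is $O(L^{12/7+\eps})$. We do not track any other rate of
convergence. \hfill$\diamond$
\end{remark}

\subsection{Local density approximation in a trap}

We assume that, for some $s>0$,
\begin{equation}\label{eq:V}
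  V\in C(\R^2), \qquad V(t\xv)=t^sV(\xv)\ \text{ for } t>0,
  \qquad V(\xv)>0\ \text{ for }\xv\neq0 .
\end{equation}
Let $\EAF_\beta$ be the infimum of~\eqref{eq:af} over normalized $u\in H^1(\R^2)$ with
$V|u|^2\in L^1(\R^2)$. Let $\ETF_\beta$ be the infimum of the Thomas--Fermi functional
\[
  \cETF_\beta[\varrho] := \int_{\R^2}\big(e_*\beta\varrho^2+V\varrho\big)
\]
over $\varrho\geq0$ with $\int\varrho=1$. A dilation by $\beta^{1/(s+2)}$ gives
$\ETF_\beta=\beta^{s/(s+2)}\ETF_1$. For $\beta=1$ the unique minimizer and the minimum
are
\begin{equation}\label{eq:TF}
  \rhoTF_1=\frac{(\lambda-V)_+}{2e_*},
  \qquad \ETF_1=\lambda-e_*\int_{\R^2}(\rhoTF_1)^2>0,
\end{equation}
with $\lambda>0$ fixed by $\int\rhoTF_1=1$. Indeed, $V\geq\lambda-2e_*\rhoTF_1$ with
equality on the support of $\rhoTF_1$. Therefore
$\cETF_1[\varrho]\geq\lambda-e_*\int(\rhoTF_1)^2+e_*\int(\varrho-\rhoTF_1)^2$, with
equality for $\varrho=\rhoTF_1$. Note that $\rhoTF_1$ is continuous and has compact
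support.

Densities will be compared in the norm dual to Lipschitz functions on the disk $B_R$ of
radius $R$ about the origin:
\[
  \norm{\mu}_{W^{-1,1}(B_R)} := \sup\Big\{\Big|\int_{B_R}\varphi\,\mu\Big| :
  \norm{\varphi}_{L^\infty(B_R)}\leq1,\ \norm{\nabla\varphi}_{L^\infty(B_R)}\leq1\Big\}.
\]

\begin{theorem}[\textbf{Local density approximation}]\label{thm:lda}\mbox{}\\
Under assumption~\eqref{eq:V},
\begin{equation}\label{eq:energy cv}
  \lim_{\beta\to\infty}\frac{\EAF_\beta}{\ETF_\beta}=1 .
\end{equation}
Let $u_\beta$ be minimizers for $\EAF_\beta$ or, more generally, normalized functions
with $\cEAF_\beta[u_\beta]=(1+o(1))\EAF_\beta$. Then, for every $R>0$,
\begin{equation}\label{eq:density cv}
  \lim_{\beta\to\infty}
  \norm{\beta^{2/(s+2)}\big|u_\beta\big(\beta^{1/(s+2)}\,\cdot\,\big)\big|^2
  -\rhoTF_1}_{W^{-1,1}(B_R)}=0 .
\end{equation}
\end{theorem}

\begin{remark}[On the hypotheses]\mbox{}\\
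In~\cite{CLR} the domain $\Omega$ is also simply connected, and $V$ is smooth,
homogeneous of degree $s>1$ and tends to infinity at infinity, which
implies~\eqref{eq:V}. Minimizers for $\EAF_\beta$ exist
by~\cite[Proposition~3.7]{LR}, but we do not use this fact. \hfill$\diamond$
\end{remark}

\section{Proofs for the homogeneous gas}\label{sec:hom}

Sections~\ref{sec:tools} and~\ref{sec:scale} collect standard facts. The change of
variables is carried out in Section~\ref{sec:key}. In Section~\ref{sec:proof thermo} we
derive upper and lower bounds on unions of squares, which serve for both theorems.

\subsection{Toolbox}\label{sec:tools}

Write $\nabla_\ba:=\nabla+i\ba$, so that
$\cE_{\Omega,\beta}[u]=\int_\Omega|\nabla_\ba u|^2$ for $\ba=\beta\bA[|u|^2]$. The kernel
in~\eqref{eq:A} lies in $L^\infty+L^{3/2}$, whence
$\norm{\bA[\varrho]}_\infty\leq C(\norm{\varrho}_1+\norm{\varrho}_3)$. Since
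$H^1(\Omega)\subset L^6(\Omega)$, all our vector potentials are bounded, and
$\cE_{\Omega,\beta}$ is finite and continuous on $H^1(\Omega)$.

\begin{lemma}[\textbf{Two magnetic inequalities}]\label{lem:mag}\mbox{}\\
Let $\ba\in L^\infty(\Omega;\R^2)$ with $\curl\ba\in L^2(\Omega)$. Then
\begin{align}
  \int_\Omega\big|\nabla|w|^2\big| &\leq 2\norm{w}_2\norm{\nabla_\ba w}_2
     &&\text{for } w\in H^1(\Omega), \label{eq:dia}\\
  \int_\Omega(\curl\ba)\,|w|^2 &\leq \norm{\nabla_\ba w}_2^2
     &&\text{for } w\in H^1_0(\Omega). \label{eq:landau}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from $\nabla|w|^2=2\operatorname{Re}(\bar w\,\nabla_\ba w)$. For
$w\in C_c^\infty(\Omega)$, an integration by parts gives
\[
  \norm{\nabla_\ba w}_2^2-\int_\Omega(\curl\ba)|w|^2
  =\norm{(\partial_x+ia_1)w-i(\partial_y+ia_2)w}_2^2\geq0,
\]
and the second bound follows by density.
\end{proof}

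\begin{lemma}[\textbf{Gauge freedom on a square}]\label{lem:gauge}\mbox{}\\
Let $Q'$ be a square, and let $u\in H^1(Q')$ and $\ba\in L^\infty(Q';\R^2)$ satisfy
$\curl\ba=2\pi\beta|u|^2$ in $Q'$. There is a Lipschitz function $\phi\colon Q'\to\R$
such that
\[
  \int_{Q'}|\nabla_\ba w|^2=\cE_{Q',\beta}[e^{i\phi}w]
  \qquad\text{for all } w\in H^1(Q') \text{ with } |w|=|u| .
\]
\end{lemma}

\begin{proof}
The field $\ba-\beta\bA[|u|^2]$ is bounded and curl-free on the convex set $Q'$. Hence it
equals $\nabla\phi$ for a Lipschitz function $\phi$, and
$(\nabla+i\beta\bA[|u|^2])(e^{i\phi}w)=e^{i\phi}\nabla_\ba w$.
\end{proof}

Multiplication by $e^{\pm i\phi}$ preserves both $H^1(Q')$ and $H^1_0(Q')$. We also
recall that, on a bounded interval $I$,
\begin{equation}\label{eq:1d}
  \sup_I|g|\leq\frac1{|I|}\int_I|g|+\int_I|g'| \qquad\text{for } g\in W^{1,1}(I).
\end{equation}

\subsection{Scaling}\label{sec:scale}

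Let $u(\xv)=\sqrt M\,\ell^{-1}v(\xv/\ell)$. Then
$\bA[|u|^2](\xv)=M\ell^{-1}\bA[|v|^2](\xv/\ell)$, and consequently
\begin{equation}\label{eq:scale}
  \cE_{\ell\Omega,\beta}[u]=\frac{M}{\ell^2}\,\cE_{\Omega,\beta M}[v],
  \qquad
  E(\ell\Omega,\beta,M)=\frac{M}{\ell^2}\,E(\Omega,\beta M,1).
\end{equation}
The same holds for $E_0$, and all these energies are translation invariant. Problems on
squares thus reduce to the two functions
\[
  \EN(\beta):=E(Q,\beta,1), \qquad \ED(\beta):=E_0(Q,\beta,1).
\]
For normalized $u\in H^1_0(Q)$, \eqref{eq:landau} and the Cauchy--Schwarz inequality give
$\cE_{Q,\beta}[u]\geq2\pi\beta\int_Q|u|^4\geq2\pi\beta$. Hence
$2\pi\leq e_*\leq\ED(1)<\infty$.

\subsection{Changing the boundary condition}\label{sec:key}

\begin{lemma}[\textbf{From Neumann to Dirichlet}]\label{lem:key}\mbox{}\\
There is a universal constant $C$ such that, for all $\beta\geq0$,
\begin{equation}\label{eq:key}
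  \EN(\beta)\leq\ED(\beta)\leq\EN(\beta)+C\big(1+\EN(\beta)\big)^{5/6}.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality holds because $H^1_0(Q)\subset H^1(Q)$. For the second, let
$u\in C^\infty(\overline Q)$ be normalized and set $T:=\cE_{Q,\beta}[u]$. By density it
suffices to show that $\ED(\beta)\leq T+C(1+T)^{5/6}$. The potential
$\ba:=\beta\bA[|u|^2]$ is bounded, and it is smooth inside $Q$ because $|u|^2$ is.

\medskip

\textbf{Step 1, the change of variables.}
For $0<\delta\leq1/2$ and $t\in[0,1]$ define
\[
  \chi(t):=\sqrt\kappa\,\min\Big\{1,\frac t\delta,\frac{1-t}\delta\Big\},
  \qquad \kappa:=\frac1{1-4\delta/3}\leq1+4\delta,
  \qquad f(t):=\int_0^t\chi^2 .
\]
Then $f(1)=1$ and $\int_0^1(\chi')^2=2\kappa/\delta\leq6/\delta$. The map
$\Phi(x,y):=(f(x),f(y))$ is a $C^1$ diffeomorphism of the open square $Q$, with
\[
  D\Phi=\diag\big(\chi(x)^2,\chi(y)^2\big), \qquad J:=\det D\Phi=\chi(x)^2\chi(y)^2 .
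\]
Define $v$ and $\tba$ by~\eqref{eq:idea}, that is,
\[
  v:=\chi(x)\chi(y)\,u\circ\Phi, \qquad
  \tba:=\big(\chi(x)^2\,a_1\circ\Phi,\ \chi(y)^2\,a_2\circ\Phi\big).
\]
The function $v$ is Lipschitz and vanishes on $\partial Q$, so $v\in H^1_0(Q)$. It is
normalized, since $\int_QJ|u\circ\Phi|^2=\int_Q|u|^2$. The field $\tba$ is bounded and
locally Lipschitz, and the chain rule gives
\[
  \curl\tba=\partial_x\tilde a_2-\partial_y\tilde a_1
  =J\,(\curl\ba)\circ\Phi=2\pi\beta|v|^2 .
\]
By Lemma~\ref{lem:gauge}, therefore, $\ED(\beta)\leq\norm{\nabla_{\tba}v}_2^2$.

\medskip

\textbf{Step 2, the energy.}
Again by the chain rule,
\begin{equation}\label{eq:chain}
  \nabla_{\tba}v=\sqrt J\;D\Phi\,\big[(\nabla_\ba u)\circ\Phi\big]
  +\big(\nabla\sqrt J\big)\,u\circ\Phi .
\end{equation}
The matrix $D\Phi$ has operator norm at most $\kappa$. After a change of variables, the
first term on the right thus has $L^2$ norm at most $\kappa\sqrt T$. For the second term
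consider the marginal $n(x):=\int_0^1|u(x,y)|^2\,\diff y$. By~\eqref{eq:1d}
and~\eqref{eq:dia} we have $\sup n\leq1+2\sqrt T$. Changing variables in $y$ only,
\[
  \int_Q\big|\partial_x\sqrt J\big|^2\,|u\circ\Phi|^2
  =\int_0^1\chi'(x)^2\,n(f(x))\,\diff x\leq\frac6\delta\big(1+2\sqrt T\big).
\]
The same bound holds for $\partial_y$, so~\eqref{eq:chain} yields
\[
  \sqrt{\ED(\beta)}\leq(1+4\delta)\sqrt T
  +\Big(\frac{12}{\delta}\big(1+2\sqrt T\big)\Big)^{1/2}.
\]
For $\delta=\frac12(1+T)^{-1/6}$ the right side is at most $\sqrt T+C(1+T)^{1/3}$.
Squaring gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:thermo}}\label{sec:proof thermo}

We use three lemmas. The first two say that a mass $m$ in a square of side $\ell$ costs
an energy $e_*\beta m^2/\ell^2$, to leading order. The third is needed only for the
Neumann problem on a general domain, and plays no role in Theorem~\ref{thm:lda}.

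\begin{lemma}[\textbf{Upper bound on a union of squares}]\label{lem:upper}\mbox{}\\
Let $Q_1,\dots,Q_n\subset\Omega$ be disjoint squares of side $\ell$, and let
$m_1,\dots,m_n>0$ have sum $1$. There are normalized functions $v_\beta\in H^1_0(\Omega)$
with $\int_{Q_j}|v_\beta|^2=m_j$ for all $j$ and
\begin{equation}\label{eq:upper}
  \limsup_{\beta\to\infty}\frac{\cE_{\Omega,\beta}[v_\beta]}{\beta}
  \leq e_*\sum_j\frac{m_j^2}{\ell^2}.
\end{equation}
\end{lemma}

\begin{lemma}[\textbf{Lower bound on a union of squares}]\label{lem:lower}\mbox{}\\
Let $Q_j\subset\Omega$ be finitely or countably many disjoint squares of side $\ell$. Let
$u\in H^1(\Omega)$ be normalized and $m_j:=\int_{Q_j}|u|^2$. For all $\beta,\eps>0$,
\begin{equation}\label{eq:lower}
  e_*\sum_j\frac{m_j^2}{\ell^2}
  \leq(1+\eps)\frac{\cE_{\Omega,\beta}[u]}{\beta}+\frac{C_\eps}{\beta\ell^2},
\end{equation}
where $C_\eps$ depends only on $\eps$.
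\end{lemma}

\begin{lemma}[\textbf{Mass near the boundary}]\label{lem:layer}\mbox{}\\
Let $\Omega$ be a bounded Lipschitz domain and
$S_r:=\{\xv\in\Omega:\dist(\xv,\partial\Omega)<r\}$. If $\beta\geq1$ and
$u\in H^1(\Omega)$ is normalized with $\cE_{\Omega,\beta}[u]\leq K\beta$, then
\[
  \int_{S_r}|u|^2\leq Cr^{1/4} \qquad\text{for } 0<r\leq1,
\]
where $C$ depends only on $\Omega$ and $K$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:thermo}]
The bounds on $e_*$ were obtained in Section~\ref{sec:scale}. By~\eqref{eq:scale}, the
first quotient in~\eqref{eq:thermo} equals
$\rho L^{-2}E(\Omega,\beta\rho L^2|\Omega|,1)$, and similarly for the second. If
$\beta\rho=0$ both tend to zero. Otherwise~\eqref{eq:thermo} is equivalent to
\begin{equation}\label{eq:fixed domain}
  \lim_{\beta\to\infty}\frac{E(\Omega,\beta,1)}{\beta}
  =\lim_{\beta\to\infty}\frac{E_0(\Omega,\beta,1)}{\beta}=\frac{e_*}{|\Omega|}.
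\end{equation}

For small $\ell$, let $Q_1,\dots,Q_n$ be the cells of the grid $\ell\Z^2$ that are
contained in $\Omega$. They cover $\Omega\setminus S_{2\ell}$ up to a null set. In
particular $n\ell^2\leq|\Omega|$, and $n\ell^2\to|\Omega|$ as $\ell\to0$.
Lemma~\ref{lem:upper} with $m_j=1/n$ gives
\[
  \limsup_{\beta\to\infty}\frac{E_0(\Omega,\beta,1)}{\beta}\leq\frac{e_*}{n\ell^2}
  \xrightarrow[\ell\to0]{}\frac{e_*}{|\Omega|}.
\]
Next choose normalized $u\in H^1(\Omega)$ with
$\cE_{\Omega,\beta}[u]\leq E(\Omega,\beta,1)+1$. Since $E\leq E_0$,
Lemma~\ref{lem:layer} applies for large $\beta$, with $K=e_*/|\Omega|+1$. It shows that
the masses $m_j=\int_{Q_j}|u|^2$ satisfy $\sum_jm_j\geq1-C\ell^{1/4}>0$. By the
Cauchy--Schwarz inequality and Lemma~\ref{lem:lower},
\[
  \frac{e_*}{|\Omega|}\big(1-C\ell^{1/4}\big)^2\leq e_*\sum_j\frac{m_j^2}{\ell^2}
  \leq(1+\eps)\frac{E(\Omega,\beta,1)+1}{\beta}+\frac{C_\eps}{\beta\ell^2}.
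\]
Let $\beta\to\infty$ and then $\ell,\eps\to0$. We find
$\liminf_{\beta\to\infty}E(\Omega,\beta,1)/\beta\geq e_*/|\Omega|$, which
proves~\eqref{eq:fixed domain}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Take any $u_j\in H^1_0(Q_j)$ of mass $m_j$, extended by zero, and let
$\ba:=\beta\bA[\sum_j|u_j|^2]$. In $Q_j$ we have $\curl\ba=2\pi\beta|u_j|^2$, so
Lemma~\ref{lem:gauge} provides a phase $\phi_j$ there. The function
$v:=\sum_je^{-i\phi_j}u_j$ lies in $H^1_0(\Omega)$, has density $\sum_j|u_j|^2$, and
satisfies $\cE_{\Omega,\beta}[v]=\sum_j\cE_{Q_j,\beta}[u_j]$. By~\eqref{eq:scale}, the
infimum of this energy over the $u_j$ is
\begin{equation}\label{eq:glue}
  \sum_j\frac{m_j}{\ell^2}\,\ED(\beta m_j).
\end{equation}
It therefore suffices to prove that $\limsup_{\beta\to\infty}\ED(\beta)/\beta\leq e_*$.

Apply the same construction to $\Omega=Q$, divided into $k^2$ equal squares of equal
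mass. Then~\eqref{eq:glue} gives $\ED(\beta)\leq k^2\ED(\beta/k^2)$. Fix $b>0$ and a
normalized $w\in H^1_0(Q)$, and take $k=\lceil\sqrt{\beta/b}\,\rceil$, so that
$\beta/k^2\to b$. Since $\cE_{Q,b}[w]$ is a polynomial in $b$,
\[
  \frac{\ED(\beta)}{\beta}\leq\frac{\cE_{Q,\beta/k^2}[w]}{\beta/k^2}
  \xrightarrow[\beta\to\infty]{}\frac{\cE_{Q,b}[w]}{b}.
\]
The infimum of the last expression over $w$ and $b$ is $e_*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
The error term in~\eqref{eq:key} is sublinear in $\EN$. Together with the
definition~\eqref{eq:estar}, this gives
\begin{equation}\label{eq:affine}
  e_*b\leq\ED(b)\leq(1+\eps)\EN(b)+C_\eps \qquad\text{for all } b\geq0 .
\end{equation}
Let $\ba=\beta\bA[|u|^2]$. Lemma~\ref{lem:gauge}, applied to the restrictions of $u$ and
$\ba$ to $Q_j$, and~\eqref{eq:scale} show that
\[
  \int_{Q_j}|\nabla_\ba u|^2\geq E(Q_j,\beta,m_j)=\frac{m_j}{\ell^2}\,\EN(\beta m_j).
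\]
Take $b=\beta m_j$ in~\eqref{eq:affine}, multiply by $m_j/(\beta\ell^2)$, and sum over
$j$, using $\sum_jm_j\leq1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
We use the trace inequality in the form
\begin{equation}\label{eq:trace}
  \int_{S_t}|g|\leq C_\Omega\,t\int_\Omega\big(|g|+|\nabla g|\big),
  \qquad g\in W^{1,1}(\Omega),\quad t>0 .
\end{equation}
Only small $t$ needs an argument. Cover $\partial\Omega$ by finitely many charts in which
$\Omega$ lies above a Lipschitz graph $y=\gamma(x)$. Then $S_t$ is covered by the strips
$0<y-\gamma(x)<Ct$. Apply~\eqref{eq:1d} on the segments $0<y-\gamma(x)<h$, with $h$ small
and fixed, and integrate over each strip to obtain~\eqref{eq:trace}. The choice $g=1$
shows that $|S_r|\leq Cr$.

Now set $t:=r^{1/4}\beta^{-1/2}$ and $\ba:=\beta\bA[|u|^2]$. By~\eqref{eq:trace}
and~\eqref{eq:dia},
\[
  \int_{S_t}|u|^2\leq Ct\big(1+2\sqrt{K\beta}\big)\leq Cr^{1/4}.
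\]
With $\theta:=\min\{1,\dist(\cdot,\partial\Omega)/t\}$ we have
$\theta u\in H^1_0(\Omega)$, so~\eqref{eq:landau} gives
\[
  2\pi\beta\int_{\Omega\setminus S_t}|u|^4\leq\norm{\nabla_\ba(\theta u)}_2^2
  \leq2K\beta+2t^{-2}\leq C\beta r^{-1/2}.
\]
By the Cauchy--Schwarz inequality,
$\int_{S_r\setminus S_t}|u|^2\leq C|S_r|^{1/2}r^{-1/4}\leq Cr^{1/4}$ as well.
\end{proof}

\section{Proofs for the trapped gas}\label{sec:trap}

We work on the length scale of the Thomas--Fermi profile. If $u$ is normalized, so is
$v:=\beta^{1/(s+2)}u(\beta^{1/(s+2)}\,\cdot\,)$. By~\eqref{eq:scale} and the homogeneity
of $V$,
\begin{equation}\label{eq:F}
  \beta^{-s/(s+2)}\,\cEAF_\beta[u]=\cF_\beta[v]
  :=\frac{\cE_{\R^2,\beta}[v]}{\beta}+\int_{\R^2}V|v|^2 .
\end{equation}
Let $F_\beta$ be the infimum of $\cF_\beta$ over normalized functions.
Then~\eqref{eq:energy cv} says that $F_\beta\to\ETF_1$, and the rescaled density
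in~\eqref{eq:density cv} is $|v|^2$. In this section the $Q_j$ are the cells of the grid
$\ell\Z^2$.

\subsection{Energy upper bound}

Fix $\ell$, and apply Lemma~\ref{lem:upper} with $\Omega=\R^2$ to the finitely many cells
for which $m_j:=\int_{Q_j}\rhoTF_1$ is positive. We obtain
\[
  \limsup_{\beta\to\infty}F_\beta
  \leq e_*\sum_j\frac{m_j^2}{\ell^2}+\sum_jm_j\sup_{Q_j}V .
\]
The first term is at most $e_*\int(\rhoTF_1)^2$, by the Cauchy--Schwarz inequality. The
second tends to $\int V\rhoTF_1$ as $\ell\to0$, because $V$ is uniformly continuous on
compact sets. Hence
\begin{equation}\label{eq:trap upper}
  \limsup_{\beta\to\infty}F_\beta\leq\ETF_1 .
\end{equation}

\subsection{Energy lower bound}

Let $v\in H^1(\R^2)$ be normalized, with $\cF_\beta[v]<\infty$. Put $\varrho:=|v|^2$ and
$m_j:=\int_{Q_j}\varrho$, and let $\bar\varrho$ be the step function equal to
$m_j/\ell^2$ on $Q_j$. The densities $\varrho$ and $\bar\varrho$ give the same mass to
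each cell. Thus, for every bounded real function $g$,
\begin{equation}\label{eq:osc}
  \Big|\int_{\R^2}g\,(\varrho-\bar\varrho)\Big|\leq\sum_jm_j\osc_{Q_j}g,
  \qquad \osc_{Q_j}g:=\sup_{Q_j}g-\inf_{Q_j}g .
\end{equation}
For $g=\rhoTF_1$ the right side is at most $\omega(\ell):=\sup_j\osc_{Q_j}\rhoTF_1$,
which tends to zero with $\ell$.

We now use, in this order, Lemma~\ref{lem:lower} together with $V\geq0$, the bound
$V\geq\lambda-2e_*\rhoTF_1$, the estimate~\eqref{eq:osc}, and~\eqref{eq:TF}:
\begin{align}
  (1+\eps)\cF_\beta[v]+\frac{C_\eps}{\beta\ell^2}
  &\geq e_*\int\bar\varrho^{\,2}+\int V\varrho \nonumber\\
  &\geq e_*\int\bar\varrho^{\,2}+\lambda-2e_*\int\rhoTF_1\varrho \nonumber\\
  &\geq e_*\int\bar\varrho^{\,2}+\lambda-2e_*\int\rhoTF_1\bar\varrho-2e_*\omega(\ell)
     \nonumber\\
  &=\ETF_1+e_*\norm{\bar\varrho-\rhoTF_1}_2^2-2e_*\omega(\ell). \label{eq:master}
\end{align}
Choose $\ell=\beta^{-1/4}$, so that $\ell\to0$ and $\beta\ell^2\to\infty$. Drop the
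squared norm, take the infimum over $v$, and let $\beta\to\infty$ and then $\eps\to0$.
This gives $\liminf_{\beta\to\infty}F_\beta\geq\ETF_1$, which with~\eqref{eq:trap upper}
proves~\eqref{eq:energy cv}.

\subsection{Convergence of the density}

Let $v$ be the rescaling of $u_\beta$, and keep $\ell=\beta^{-1/4}$. We now know that
$\cF_\beta[v]\to\ETF_1$. Taking the same limits in~\eqref{eq:master}, this time keeping
the squared norm, we get
\begin{equation}\label{eq:L2}
  \norm{\bar\varrho-\rhoTF_1}_2\xrightarrow[\beta\to\infty]{}0 .
\end{equation}
In particular $\norm{\bar\varrho}_2$ stays bounded.

Let $\varphi$ satisfy $|\varphi|\leq1$ and $|\nabla\varphi|\leq1$ on $B_R$, and let $g$ be
its extension by zero. On a cell that does not meet $\partial B_R$, the oscillation of
$g$ is at most $\sqrt2\,\ell$. On the other cells it is at most $2$. These have total
area at most $C_R\,\ell$, hence total mass at most
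$(C_R\,\ell)^{1/2}\norm{\bar\varrho}_2$. By~\eqref{eq:osc} and the Cauchy--Schwarz
inequality,
\[
  \Big|\int_{B_R}\varphi\,(\varrho-\rhoTF_1)\Big|
  \leq\sqrt2\,\ell+2(C_R\,\ell)^{1/2}\norm{\bar\varrho}_2
  +|B_R|^{1/2}\norm{\bar\varrho-\rhoTF_1}_2 .
\]
The right side does not depend on $\varphi$, and tends to zero by~\eqref{eq:L2}. This
is~\eqref{eq:density cv}, and Theorem~\ref{thm:lda} is proved. \qed

\end{document}
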